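\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\renewcommand{\SS}{\mathcal S}
\newcommand{\ED}{\operatorname{ED}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\ml}{\mu^{\rm loop}}
\newcommand{\me}{\mu^{\rm exc}}

\begin{document}
\title{The extremal distance of a CLE$_4$ loop by Poisson thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aru, Lupu and Sep\'ulveda proved that the extremal distance to the boundary and the conformal radius of the CLE$_4$ loop around the origin are jointly encoded by the last zero and the exit time of a Brownian motion in an interval. We give a short proof based on the critical Brownian loop-soup. A Poisson process of boundary excursions misses a given cluster with a probability that is an explicit function of the extremal distance from the cluster to the boundary. Counting the missed clusters in two ways reduces the theorem to earlier results on conformal radii. The argument also yields their theorem on the inner boundary of the cluster.
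\end{abstract}

\maketitle

\section{Introduction}

For $8/3<\kappa\le 4$, the conformal loop ensemble CLE$_\kappa$ is a conformally invariant random family of disjoint simple loops in a simply connected domain \cite{She09,SW12}. At $\kappa=4$ it can be built either from the Gaussian free field (GFF) or from the clusters of a critical Brownian loop-soup. In the unit disk $\D$, the loop $\ell$ that surrounds the origin has two natural conformal sizes: the conformal radius $\CR(\ell)$ of its interior seen from $0$, and its extremal distance $\ED(\partial\D,\ell)$ to the boundary. The law of the first was computed by Schramm, Sheffield and Wilson \cite{SSW09}. The second is harder to reach, because an exploration started from $\partial\D$ naturally measures the region that remains to be explored.

Let $B$ be a standard Brownian motion started at $0$, and set
\[
T:=\inf\{t\ge0:|B_t|=\pi\},\qquad \tau:=\sup\{t\le T:B_t=0\}.
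\]
Our purpose is to give a short proof of the main theorem of Aru, Lupu and Sep\'ulveda \cite{ALS22}.

\begin{thm}[\cite{ALS22}, Theorem 1.1]\label{t.main}
If $\ell$ is the loop around the origin of a CLE$_4$ in $\D$, then the pair $(2\pi\ED(\partial\D,\ell),-\log\CR(\ell))$ is distributed as $(\tau,T)$.
\end{thm}

One further page gives their second theorem. It involves the times
\[
\overline T:=\inf\{t\ge T:B_t=0\},\qquad
\overline\tau:=\sup\{t\le \overline T-T:B_{T+t}=B_T\}.
\]

\begin{thm}[\cite{ALS22}, Theorem 1.2]\label{t.cluster}
Consider the outermost cluster around the origin of a critical Brownian loop-soup in $\D$. Let $\ell^o$ be its outer boundary and $\ell^i$ the boundary of its hole containing $0$. Then
\begin{enumerate}
\item $(2\pi\ED(\partial\D,\ell^o),\,-\log\CR(\ell^o),\,2\pi\ED(\ell^o,\ell^i),\,-\log\CR(\ell^i))$ is distributed as $(\tau,T,\overline\tau,\overline T)$;
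\item $(2\pi\ED(\partial\D,\ell^o),\,2\pi\ED(\ell^o,\ell^i),\,2\pi\ED(\partial\D,\ell^i),\,-\log\CR(\ell^i))$ is distributed as $(\tau,\overline\tau,T+\overline\tau,\overline T)$.
\end{enumerate}
\end{thm}

The proof in \cite{ALS22} works with two-valued local sets of the GFF in an annulus. Its central step is a reversibility theorem: explorations from the two boundary circles discover the same interfaces. This gives the marginal laws. Radon--Nikodym derivatives under a change of boundary values then give the joint law, and finally the hole of the annulus is shrunk to a point. A second proof, due to Ang, Remy and Sun \cite{ARS}, treats $\kappa<4$ through Liouville quantum gravity and Liouville conformal field theory on the annulus, and reaches $\kappa=4$ as a limit. The related annulus partition functions have recently been rederived from the conformal field theory of SLE loops \cite{JSW}.

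\medskip

Here is the idea of our proof. Write $M=2\pi\ED(\partial\D,\cdot)$ and $X=-\log\CR(\cdot)$. Let $N$ be the intensity measure of the outer boundaries of \emph{all} the clusters that surround $0$. Add to the loop-soup an independent Poisson process of boundary excursions, of intensity proportional to $a^2$. A given cluster is missed with probability $e^{-a^2/(2M)}$. On the other hand, the missed clusters are those of a fresh loop-soup in a random subdomain, whose conformal radius has a known law. Hence
\[
N\big[e^{-a^2/(2M)}e^{-sX}\big]=e^{-a\sqrt{2s}}\,N\big[e^{-sX}\big].
\]
The last factor is a geometric series. The formula then says that, under $N$, the variables $M$ and $X-M$ are independent and $X-M$ is distributed as $T-\tau$. Keeping only the outermost cluster multiplies $N$ by a function of $M$, which preserves both properties. Since $X(\ell)$ is distributed as $T$, Theorem~\ref{t.main} follows.

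The results we quote are the loop-soup construction of CLE$_4$ and three facts that give laws of conformal radii (Theorems~\ref{t.SW} and~\ref{t.radii}). They predate \cite{ALS22}, and none of them involves an extremal distance. Two of them rest on the description of first passage sets by loops and excursions \cite{ALS20b}, which \cite{ALS22} needs only for Theorem~\ref{t.cluster}. In exchange we use no level lines, no GFF in an annulus, no reversibility and no limit of domains. We do not revisit the results of \cite{ALS22} on annuli or on other local sets.

Several ideas are borrowed. Varying a boundary value to obtain a Laplace transform in the inverse of an extremal distance comes from \cite[Section 5.2]{ALS22}, where it is used once the marginal laws are known. On metric graphs, effective resistances and capacities of clusters were computed in a similar spirit in \cite{LuW18,DPR22}. Lemma~\ref{l.explore} is a version of an exploration argument of \cite{SW12}, see also \cite{QW19}. Writing the law of a CLE loop as a reference measure weighted by a function of the modulus goes back to \cite{KW16,SWW17}, see also \cite{ARS}. Our contribution is to thin all the clusters around the origin at once.

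\medskip

Section~\ref{s.prelim} fixes the notation and states the quoted results. Section~\ref{s.clusters} contains the Markov properties of clusters and introduces $N$. In Section~\ref{s.laws} we carry out the thinning and prove Theorem~\ref{t.main}, and then Theorem~\ref{t.cluster}.

\section{Preliminaries}\label{s.prelim}

Throughout, $s>0$ and $u:=\sqrt{2s}$.

\subsection{Conformal radius and extremal distance}

If $D\ni0$ is bounded and simply connected, let $\phi_D:\D\to D$ be the conformal map with $\phi_D(0)=0$ and $\phi_D'(0)>0$, and put $\CR(D):=\phi_D'(0)$. For a simple loop $\wp$ around $0$ with interior $\Int\wp$, put $\CR(\wp):=\CR(\Int\wp)$.

An annular domain has \emph{modulus} $m$ if it is conformally equivalent to $\{e^{-m}<|z|<1\}$. The extremal distance between its boundary components is then $m/(2\pi)$. If $\eta$ and $\wp$ are disjoint simple loops and $\eta$ surrounds $\wp$, let $V(\eta,\wp)$ be the annulus between them and $M(\eta,\wp)$ its modulus. For $\wp\subset\D$ we write
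\[
M(\wp):=M(\partial\D,\wp)=2\pi\ED(\partial\D,\wp),\qquad X(\wp):=-\log\CR(\wp).
\]

\subsection{Brownian loops and excursions}

Let $\P^t_{z,z}$ be the law of the planar Brownian bridge from $z$ to $z$ of duration $t$, and $\P_z$ the law of Brownian motion from $z$ stopped on $\partial\D$. The loop measure and the excursion measure are
\[
\ml:=\int_\C\int_0^\infty\P^t_{z,z}\,\frac{dt\,dz}{2\pi t^2},\qquad
\me:=\lim_{\varepsilon\to0}\frac1\varepsilon\int_0^{2\pi}\P_{(1-\varepsilon)e^{i\alpha}}\,d\alpha .
\]
With this normalization, the endpoints of an excursion are distributed according to the boundary Poisson kernel $\partial_{n_x}\partial_{n_y}G_\D(x,y)$, where $G_\D(z,w)\sim-\frac1{2\pi}\log|z-w|$ is the Green's function.

\begin{lemma}\label{l.hit}
\begin{enumerate}
\item Let $S$ be a connected Borel set with more than one point. Then $\ml$-almost every loop that meets $\overline S$ meets $S$. If $\overline S\subset\D$, the same holds for $\me$.
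\item If $\wp\subset\D$ is a simple loop, the excursions that meet $\wp$ have $\me$-mass $2\pi/M(\wp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that a planar Brownian motion first hits $\overline S$ at $z$. By the strong Markov property, it immediately traces arbitrarily small closed curves that separate $z$ from infinity. As $S$ is connected and $z\in\overline S$, it meets every such curve of diameter less than its own. The claim passes to loops and excursions by local absolute continuity.

(2) Let $f$ map $V(\partial\D,\wp)$ conformally onto $\{e^{-M(\wp)}<|z|<1\}$, preserving $\partial\D$. Then $h(z):=\P_z(\text{hit }\wp)=-\log|f(z)|/M(\wp)$ in this annulus. The mass in question is the flux $\int_{\partial\D}|\partial_nh|=\int_{\partial\D}|f'|/M(\wp)=2\pi/M(\wp)$.
\end{proof}

\subsection{The critical loop-soup, CLE$_4$ and conformal radii}

A \emph{loop-soup} in a bounded open set $D$ will always mean a Poisson process of intensity $\frac12\ml$ restricted to the loops contained in $D$. The collection of its traces is conformally invariant in law \cite{LW04}, and its restrictions to the components of $D$ are independent. Two loops are in the same \emph{cluster} if a finite chain of intersecting loops joins them. We view a cluster $C$ both as a set of loops and as their union. Its \emph{holes} are the bounded components of $\C\setminus\overline C$, and they are simply connected. Its \emph{filling} $F(C)$ is the union of $\overline C$ and the holes. We say that $C$ \emph{surrounds} $0$ if $0$ lies in a hole.

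\begin{thm}[\cite{SW12}; see \cite{Lup19} for the factor $\frac12$]\label{t.SW}
Take a loop-soup in a bounded simply connected domain $D$. Almost surely, every filling is a compact subset of $D$ and is contained in a maximal filling. The clusters with maximal filling, called outermost, have disjoint fillings bounded by simple loops. These loops form a CLE$_4$ in $D$, and almost surely one of them surrounds any given point.
\end{thm}

From now on $\LL$ is a loop-soup in $\D$. Let $C_1$ be the outermost cluster with $0\in F(C_1)$, let $\ell:=\partial F(C_1)$, and let $O$ be the component of $\D\setminus\overline{C_1}$ containing $0$.

For $a>0$, let $\Xi_a$ be an independent Poisson process of intensity $\frac{a^2}{4\pi}\me$. Let $A_a$ be the closure of the union of $\partial\D$, the excursions of $\Xi_a$, and the clusters of $\LL$ that they meet. Let $D_a$ be the component of $\D\setminus A_a$ containing $0$.

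\begin{thm}[\cite{SSW09,ALS20a,ALS20b}]\label{t.radii}
The domains $O$ and $D_a$ exist almost surely, and:
\begin{enumerate}[(i)]
\item $\E[\CR(\ell)^s]=1/\cosh(\pi u)$;
\item $\E[\CR(D_a)^s]=e^{-au}$;
\item given $\ell$, the domain $O$ is distributed as the image under $\phi_{\Int\ell}$ of an independent copy of $D_\pi$.
\end{enumerate}
\end{thm}

Part (i) is the case $\kappa=4$ of \cite[Theorem 1]{SSW09}. The other two are stated in the literature in terms of the first passage sets $\mathbb A_{-v}$ of a GFF with covariance $G_\D$, whose height gap is $2\lambda=\sqrt{\pi/2}$. By \cite[Section 5]{ALS20b}, excursions of intensity $\frac{v^2}2\me$ and the clusters they meet have, together with $\partial\D$, a closure distributed as $\mathbb A_{-v}$. By the same section, the closure of a cluster given its outer boundary is distributed as $\mathbb A_{-2\lambda}$ inside that boundary (this extends \cite{QW19}). By \cite[Section 4]{ALS20a}, $-\frac1{2\pi}\log\CR$ of the component of $0$ in $\D\setminus\mathbb A_{-v}$ is distributed as the hitting time of $-v$ by $B$. Setting $a=\sqrt{2\pi}\,v$, so that $v=2\lambda$ becomes $a=\pi$, gives (ii) and (iii).

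\subsection{Brownian times}

We use the following classical facts, see \cite[Chapters VII and XII]{RY} and \cite{BPY}. Let $\nu$ be the law of the hitting time of $\pi$ by a three-dimensional Bessel process started at $0$. If $B$ is run until it hits $\{-\pi,\pi\}$, or until it hits $\pi$, then the time elapsed since its last zero has law $\nu$ and is independent of the path up to that zero. In particular $T-\tau$ has law $\nu$ and is independent of $\tau$. Moreover
\begin{equation}\label{e.classical}
\E[e^{-sT}]=\frac1{\cosh(\pi u)},\qquad
\int e^{-s\theta}\,\nu(d\theta)=\frac{\pi u}{\sinh(\pi u)},\qquad
\int_0^\infty e^{-\frac{a^2}{2m}-sm}\frac{dm}{\sqrt{2\pi m}}=\frac{e^{-au}}u ,
\end{equation}
and the hitting time of $a$ has Laplace transform $e^{-au}$.

\section{The clusters surrounding the origin}\label{s.clusters}

\subsection{Two Markov properties}

\begin{lemma}\label{l.explore}
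Let $K\subset\overline\D$ be a fixed connected set which is a countable union of non-constant paths. Let $\LL_K$ be the set of loops of $\LL$ whose cluster meets $K$, and $K^*$ the union of $K$ and these loops. Given $\LL_K$, the remaining loops form a loop-soup in $\D\setminus\overline{K^*}$.
\end{lemma}

\begin{proof}
Put $K_0:=K$. Let $\LL_n$ be the set of loops that meet $K_n$, and $K_{n+1}$ the union of $K$ and these loops. Then $\LL_n$ increases to $\LL_K$ and $K_n$ to $K^*$. The restrictions of a Poisson process to disjoint sets are independent, and $K_{n+1}$ is determined by $\LL_n$. So by induction, given $\LL_n$, the other loops form a Poisson process of intensity $\frac12\ml$ restricted to the loops in $\D\setminus K_n$. That is, for $f\ge0$ vanishing outside a set of finite $\ml$-measure,
\[
\E\Big[\exp\Big(-\sum_{\gamma\in\LL\setminus\LL_n}f(\gamma)\Big)\,\Big|\,\LL_n\Big]
=\exp\Big(-\frac12\int_{\gamma\subset\D\setminus K_n}(1-e^{-f(\gamma)})\,\ml(d\gamma)\Big).
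\]
The $\sigma$-fields $\sigma(\LL_n)$ increase to $\sigma(\LL_K)$. By bounded and martingale convergence, the same formula holds with $\LL_K$ and $K^*$ in place of $\LL_n$ and $K_n$. As $K^*$ is connected, Lemma~\ref{l.hit}(1) allows us to replace it by its closure.
\end{proof}

\begin{lemma}\label{l.palm}
Let $G\ge0$ be measurable, and let $\overline G(C)$ be the expectation of $G(C,\LL')$ when $\LL'$ is a loop-soup in $\D\setminus\overline C$. Then, summing over the clusters of $\LL$,
\[
\E\sum_CG(C,\LL\setminus C)=\E\sum_C\overline G(C).
\]
\end{lemma}

\begin{proof}
Almost surely the durations of the loops are distinct, and only finitely many exceed any given $\varepsilon>0$. So each cluster has a unique longest loop. If a loop $\gamma$ is added to $\LL$, its cluster is $C_\gamma:=\{\gamma\}\cup\LL_\gamma$. By the Mecke formula \cite[Theorem 4.1]{LP},
\[
\E\sum_CG(C,\LL\setminus C)=\frac12\int_{\gamma\subset\D}
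\E\big[G(C_\gamma,\LL\setminus\LL_\gamma)\,\1_{\{\gamma\text{ is the longest loop of }C_\gamma\}}\big]\,\ml(d\gamma).
\]
By Lemma~\ref{l.explore} with $K=\gamma$, we may replace $G(C_\gamma,\LL\setminus\LL_\gamma)$ by $\overline G(C_\gamma)$ on the right. The same formula, applied to $\overline G$, concludes.
\end{proof}

The components of $\D\setminus\overline C$ are the annulus $V(C):=\D\setminus F(C)$ and the holes of $C$. Lemma~\ref{l.palm}, with Theorem~\ref{t.SW} applied in each hole, shows that almost surely, for any two distinct clusters $C$ and $C'$,
\begin{equation}\label{e.dichotomy}
\text{either }C'\subset V(C)\text{, or }F(C')\text{ is contained in a hole of }C.
\end{equation}

\subsection{The intensity measure}

Let $\SS$ be the set of clusters of $\LL$ that surround $0$. Call a cluster of a loop-soup in an annulus \emph{separating} if its closure is a compact subset of the annulus that separates the two boundary components. By conformal invariance, the probability that there is no separating cluster depends only on the modulus $m$. We denote it by $p(m)$; its value will not be needed.

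\begin{lemma}\label{l.outermost}
Let $m(C)$ be the modulus of $V(C)$. For every measurable $f\ge0$,
\begin{equation}\label{e.first}
\E[f(C_1)]=\E\sum_{C\in\SS}p(m(C))f(C).
\end{equation}
Moreover, given $C_1$, the loops contained in $O$ form a loop-soup in $O$, and its clusters surrounding $0$ are the elements of $\SS\setminus\{C_1\}$.
\end{lemma}

\begin{proof}
Let $C\in\SS$. If $C\ne C_1$, then $F(C)\subset F(C_1)$, so $F(C)\subset O$ by \eqref{e.dichotomy}. This proves the last assertion, and shows that $C_1$ is a separating cluster in $V(C)$. If $C=C_1$, there is no separating cluster in $V(C)$, as its filling would strictly contain $F(C_1)$. Thus $C=C_1$ if and only if the loops in $V(C)$ form no separating cluster.

Let $O(C)$ be the hole of $C$ containing $0$. For $g\ge0$, let $\overline g(C)$ be the expectation of $g$ for a loop-soup in $O(C)$. Loop-soups in $V(C)$ and $O(C)$ are independent, so Lemma~\ref{l.palm} gives
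\[
\E[f(C_1)\,g(\LL|_O)]=\E\sum_{C\in\SS}p(m(C))f(C)\,\overline g(C).
\]
For $g=1$ this is \eqref{e.first}. By \eqref{e.first}, the right-hand side equals $\E[f(C_1)\overline g(C_1)]$, which identifies the conditional law of $\LL|_O$.
\end{proof}

We now iterate. Put $O_1:=O$, let $C_{k+1}$ be the outermost cluster around $0$ in $O_k$, and let $O_{k+1}:=O(C_{k+1})$. The outer boundaries $\ell_k:=\partial F(C_k)$ are simple loops, with $\ell_1=\ell$. By Lemma~\ref{l.outermost} and conformal invariance, $-\log\CR(O_k)$ is a random walk with positive steps, so $\CR(O_k)\to0$. A cluster of $\SS$ different from all the $C_k$ would have its filling, which is a neighbourhood of $0$, inside every $O_k$. This is impossible, so $\SS=\{C_1,C_2,\dots\}$.

Define a measure $N$ on simple loops around $0$ by
\[
N[f]:=\E\sum_{k\ge1}f(\ell_k).
\]
The corresponding measure $N_D$ in a simply connected domain $D\ni0$ is the image of $N$ under $\phi_D$. In particular $N_D[\CR^s]=\CR(D)^s\,N[\CR^s]$. Equation \eqref{e.first} gives
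\begin{equation}\label{e.density}
\P(\ell\in d\wp)=p(M(\wp))\,N(d\wp).
\end{equation}
By Theorem~\ref{t.radii}, $\E[\CR(O)^s]=e^{-\pi u}/\cosh(\pi u)$. As $\E[\CR(\ell_k)^s]=\E[\CR(O)^s]^{k-1}\,\E[\CR(\ell)^s]$, we obtain
\begin{equation}\label{e.mass}
N[e^{-sX}]=\frac1{\cosh(\pi u)}\sum_{k\ge0}\Big(\frac{e^{-\pi u}}{\cosh(\pi u)}\Big)^k=\frac1{\sinh(\pi u)}.
\end{equation}

\section{The joint laws}\label{s.laws}

\subsection{Thinning by boundary excursions}

\begin{lemma}\label{l.thin}
For every $a>0$ and every measurable $f\ge0$,
\[
N\big[e^{-a^2/(2M)}f\big]=\E\big[N_{D_a}[f]\big].
\]
\end{lemma}

\begin{proof}
We compute in two ways the expectation of
\[
Z:=\sum_{k\ge1}f(\ell_k)\,\1_{\{\text{no excursion of }\Xi_a\text{ meets }C_k\}}.
\]

First condition on $\LL$. An excursion meets $\overline{C_k}$ if and only if it meets $\ell_k$. By Lemma~\ref{l.hit}, the number of excursions of $\Xi_a$ that meet $C_k$ is therefore Poisson with mean $\frac{a^2}{4\pi}\cdot\frac{2\pi}{M(\ell_k)}$. Hence $\E[Z]=N[e^{-a^2/(2M)}f]$.

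Now condition on $\Xi_a$, and apply Lemma~\ref{l.explore} to the union $K$ of $\partial\D$ and the excursions, for which $\overline{K^*}=A_a$. Given $\Xi_a$ and $\LL_K$, the clusters that no excursion meets are those of a loop-soup in $\D\setminus A_a$. The components of this open set are simply connected, so by Theorem~\ref{t.SW} each of these clusters has its filling inside one component. Those that surround $0$ are thus exactly the clusters surrounding $0$ of the loop-soup in $D_a$. Hence $\E[Z]=\E[N_{D_a}[f]]$.
\end{proof}

\begin{prop}\label{p.product}
The image of $N$ under $(M,X-M)$ is the product measure
\[
\frac{dm}{\pi\sqrt{2\pi m}}\otimes\nu(d\theta)\qquad\text{on }(0,\infty)^2 .
\]
\end{prop}

\begin{proof}
Take $f=\CR^s=e^{-sX}$ in Lemma~\ref{l.thin}. By Theorem~\ref{t.radii}(ii) and \eqref{e.mass},
\[
N\big[e^{-a^2/(2M)-sX}\big]=\E[\CR(D_a)^s]\,N[e^{-sX}]=\frac{e^{-au}}{\sinh(\pi u)}.
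\]
By \eqref{e.classical},
\[
\iint e^{-a^2/(2m)-s(m+\theta)}\,\frac{dm}{\pi\sqrt{2\pi m}}\,\nu(d\theta)
=\frac{e^{-au}}{\pi u}\cdot\frac{\pi u}{\sinh(\pi u)}=\frac{e^{-au}}{\sinh(\pi u)}.
\]
So $(1/(2M),X)$ under $N$, and $(1/(2m),m+\theta)$ under the product measure, have the same finite Laplace transform at every $(a^2,s)\in(0,\infty)^2$. The two image measures are therefore equal.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

By \eqref{e.density} and Proposition~\ref{p.product}, the pair $(M(\ell),X(\ell)-M(\ell))$ has law
\[
\frac{p(m)\,dm}{\pi\sqrt{2\pi m}}\otimes\nu(d\theta).
\]
So its coordinates are independent and the second has law $\nu$. The same is true of $(\tau,T-\tau)$. The two sums, $X(\ell)$ and $T$, both have Laplace transform $1/\cosh(\pi u)$. Dividing by the Laplace transform of $\nu$ gives
\[
\E[e^{-sM(\ell)}]=\frac{\tanh(\pi u)}{\pi u}=\E[e^{-s\tau}].
\]
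The two pairs thus have the same law, and so do $(M(\ell),X(\ell))$ and $(\tau,T)$.\qed

\subsection{Proof of Theorem \ref{t.cluster}}

Let $\eta_0:=\partial\D$, and let $\eta_1,\eta_2,\dots$ be the nested CLE$_4$ loops around $0$: given the previous ones, $\eta_{k+1}$ is the loop around $0$ of a CLE$_4$ in $\Int\eta_k$. We quote one more fact. Let $J$ be the hitting time of $-1$ by an independent simple random walk started at $0$. Then
\begin{equation}\label{e.nested}
D_\pi\text{ is distributed as }\Int\eta_J .
\end{equation}
Indeed, in the coupling with the GFF, the heights of the nested loops form a simple random walk with steps $\pm2\lambda$, independent of the loops. Stopping at the first height in $\{-2\lambda,2n\lambda\}$ gives the two-valued set with these levels \cite{ASW}, and $\mathbb A_{-2\lambda}$ is the limit of these sets as $n\to\infty$ \cite{ALS20a}.

\begin{prop}\label{p.nested}
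For every $k\ge1$, the variable $X(\eta_k)-M(\eta_k)$ has law $\nu$ and is independent of the family $(M(\eta_i,\eta_j))_{0\le i<j\le k}$.
\end{prop}

\begin{proof}
Take a loop-soup in an annulus $V$, and consider the separating clusters that no other one separates from the outer boundary of $V$. Let $R(V,d\eta)$ be the intensity measure of their outer boundaries. We compute the measure $\E\sum_{j\ge2}\delta_{(\ell,\ell_j)}(d\eta,d\wp)$ in two ways.

The separating clusters in $V(C_j)$ are $C_1,\dots,C_{j-1}$. So by Lemma~\ref{l.palm} this measure equals $N(d\wp)\,R(V(\eta_0,\wp),d\eta)$. By Lemma~\ref{l.outermost} it also equals $\E[\delta_\ell\otimes N_O]$. By Theorem~\ref{t.radii}(iii) and Lemma~\ref{l.thin} with $a=\pi$, the latter is $\P(\ell\in d\eta)\,e^{-\pi^2/(2M(\eta,\wp))}N_{\Int\eta}(d\wp)$. Therefore
\begin{equation}\label{e.swap}
\P(\ell\in d\eta)\,N_{\Int\eta}(d\wp)=N(d\wp)\,Q(V(\eta_0,\wp),d\eta),
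\end{equation}
where $Q(V,d\eta):=e^{\pi^2/(2m)}R(V,d\eta)$ and $m$ is the modulus between $\eta$ and the inner boundary of $V$. The kernel $Q$ is invariant under conformal maps that respect the two boundary components. So \eqref{e.swap}, like \eqref{e.density}, holds with any Jordan domain containing $0$ in place of $\D$.

Apply \eqref{e.density} to $\eta_k$ in $\Int\eta_{k-1}$, and then \eqref{e.swap} with $\eta=\eta_{k-1},\dots,\eta_1$ in turn. We find that $(\eta_1,\dots,\eta_k)$ has law
\[
N(d\eta_k)\ \prod_{j=1}^{k-1}Q(V(\eta_{j-1},\eta_k),d\eta_j)\ p(M(\eta_{k-1},\eta_k)).
\]
Let $g\ge0$ be a bounded function of the moduli $M(\eta_i,\eta_j)$. Integrate it against the factors after $N(d\eta_k)$, with $\eta_k$ fixed. The result depends only on the conformal type of $V(\eta_0,\eta_k)$, so it has the form $q(M(\eta_k))$. By Proposition~\ref{p.product}, for every $h\ge0$,
\[
\E\big[g\cdot h(X(\eta_k)-M(\eta_k))\big]=N[q(M)\,h(X-M)]=N[q(M)]\int h\,d\nu=\E[g]\int h\,d\nu .\qedhere
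\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cluster}]
We have $\ell^o=\ell$ and $\ell^i=\partial O$. By Theorem~\ref{t.radii}(iii) and \eqref{e.nested}, $(\ell^o,\ell^i)$ is distributed as $(\eta_1,\eta_{J+1})$. As $J$ is independent of the loops, we may apply Proposition~\ref{p.nested} conditionally on $J$.

(1) By conformal invariance, $(M(\ell^o,\ell^i),X(\ell^i)-X(\ell^o))$ is independent of $\ell^o$ and distributed as $(M(\eta_J),X(\eta_J))$. Here $X(\eta_J)$ has Laplace transform $e^{-\pi u}$, and $X(\eta_J)-M(\eta_J)$ has law $\nu$ and is independent of $M(\eta_J)$. By the strong Markov property at $T$, the pair $(\overline\tau,\overline T-T)$ has the same properties and is independent of $(\tau,T)$. Dividing Laplace transforms as before, the two pairs have the same law. Together with Theorem~\ref{t.main}, this proves (1).

(2) Put $Y:=(M(\ell^o),M(\ell^o,\ell^i),M(\ell^i))$ and $Y':=(\tau,\overline\tau,T+\overline\tau)$. The variables $\theta:=X(\ell^i)-M(\ell^i)$ and $\theta':=\overline T-T-\overline\tau$ have law $\nu$ and are independent of $Y$ and $Y'$ respectively. By (1), $Y+(0,0,\theta)$ and $Y'+(0,0,\theta')$ have the same law. Dividing Laplace transforms once more, so do $Y$ and $Y'$. Hence $(Y,\theta)$ is distributed as $(Y',\theta')$, which is (2).
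\end{proof}

\end{document}
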